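# Cooper screening and the order of the ferromagnetic transition in resummed theories of the repulsive Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies of the ladder resummation for a zero-range repulsive Fermi gas have reported a second-order ferromagnetic transition at $k_{\rm F}a=0.858$. It was attributed to a negative coefficient $\upsilon$ of the term $x^4\ln|x|$ in the energy, where $x$ is the polarization. We determine the small-$x$ behavior analytically, to all orders in $k_{\rm F}a$. In the ladder sums $\upsilon$ vanishes, and the leading nonanalytic term is $x^4/\ln(1/|x|)$ with a universal amplitude. For particle-particle ladders the quartic coefficient is negative where the susceptibility diverges, so this theory has a first-order transition. Adding all particle-hole rings produces a true logarithm. We obtain its coefficient explicitly and show that it is negative up to $k_{\rm F}a=1.3$. With the ladder phase taken on its continuous branch, the enlarged theory is ferromagnetic at $k_{\rm F}a=1$.

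## I. Introduction

A dilute spin-$\frac12$ Fermi gas with scattering length $a>0$ is the simplest setting for Stoner ferromagnetism [1]. Its zero-temperature energy density is $\frac35nE_{\rm F}f(x)$, where $x=(n_\uparrow-n_\downarrow)/n$ and $f$ also depends on $g=k_{\rm F}a$. Belitz, Kirkpatrick, and Vojta (BKV) [2] argued that soft modes give

$$f(x)=f(0)+\alpha x^2+\upsilon x^4\ln|x|+\beta x^4+\cdots\tag{1}$$

with $\upsilon>0$, which forces a first-order transition. Second-order perturbation theory agrees [3,4].

Because the critical $g$ is of order one, He and Huang [5] summed the particle-particle ladders to all orders. They found numerically that $\alpha$ first vanishes at $g=0.858$, close to the Monte Carlo value [6]. They concluded that the transition is of second order, and a fit to Eq. (1) gave $\upsilon<0$. With hole-hole ladders included [7], they found a continuous transition at $g=0.786$. Grocholski and Chankowski [8] recently reproduced the latter result. They also reported that the transition disappears once particle-hole rings are summed. These conclusions all rest on numerical energy landscapes.

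A separate line of work concerns the Cooper channel. Shekhter and Finkel'stein [9] and Maslov and Chubukov [10], working mainly in two dimensions, showed that Cooper logarithms screen the second-order nonanalyticity. They noted that terms with three or more particle-hole bubbles escape the screening and can have the opposite sign. In a three-dimensional low-energy theory, Belitz and Kirkpatrick [11] found that screening reduces the particle-particle contribution to the susceptibility in a field $h$ to the form $h^2/\ln h$. We use these ideas to analyze the complete resummed energies, including the analytic quartic term, which a low-energy theory does not fix.

Our conclusions are the following.

(1) *Nonanalytic term.* Both ladder sums have $\upsilon=0$. The whole second-order logarithm is screened, and we find the exact amplitude of the term that replaces it.

(2) *Order of the transition.* The particle-particle theory has no continuous transition for $0.85\le g\le0.86$. The instability found in Ref. [5] is preempted by a first-order transition.

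(3) *Particle-hole rings.* The sum of ladders and rings has $\upsilon<0$ up to $g=1.3$, and its minimum is polarized at $g=1$.

Section II lists the perturbative results that we use, and Sec. III gives a scaling identity. Ladders are treated in Sec. IV and rings in Sec. V. Section VI is a summary.

## II. Perturbative input

Let $z=\pi/g$, $\eta_\pm=(1\pm x)^{1/3}$ and $f_0=(\eta_+^5+\eta_-^5)/2$. The weak-coupling expansion is

$$f=f_0+\frac{10}{9z}(1-x^2)+\frac{f_2(x)}{z^2}+\cdots.\tag{2}$$

Kanno's function $f_2$ [3,5] obeys

$$f_2(0)=\tfrac{10}{9}\bar R,\qquad \bar R=\tfrac6{35}(11-2\ln2)=1.64806\ldots,$$

$$f_2(x)=\tfrac{40}{243}x^4\ln|x|+\text{regular}.\tag{3}$$

Throughout, *regular* means an even polynomial of degree four plus $O(|x|^{9/2})$. Both ladder sums reproduce Eq. (2) [5].

In Sec. V C we also need the third- and fourth-order particle-hole rings at $x=0$. Their energies per particle are $-0.0573879\,g^3E_{\rm F}$ and $-2\times0.00864(2)\,g^4E_{\rm F}$ [12]. Their contributions to $f(0)$ are therefore smaller in magnitude than

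$$0.0957\,g^3\quad\text{and}\quad0.0289\,g^4.\tag{4}$$

## III. Extraction of nonanalytic terms

Let $d$ be half the difference of the two Fermi momenta. Near a singular point of an energy integral, we first integrate over shells at distance $\rho$ from that point. The result has the form $\int_0^{\rho_0}\rho^3H(\rho,d/\rho)\,d\rho$, with $H(\rho,y)$ even in $y$.

We say that $H$ has *size* $m(\rho)$ if there are $h_j(\rho)=O(m)$ such that

$$H=h_0+h_2y^2+h_4y^4+O(m|y|^5)\quad(|y|\le1),\qquad H=O(m|y|^3)\quad(|y|\ge1).$$

By Cauchy's estimates, the expansion follows from holomorphy and a bound $O(m)$ in a fixed disk around $y=0$.

Put $\tilde H=H-h_0-h_2y^2-h_4y^4\Theta(1-|y|)$. For $d>0$, the substitution $y=d/\rho$ gives

$$\int_0^{\rho_0}\rho^3H\,d\rho=C_0+C_2d^2+d^4\left[\int_d^{\rho_0}h_4\frac{d\rho}{\rho}+\int_{d/\rho_0}^\infty\tilde H(d/y,y)\frac{dy}{y^5}\right],\tag{5}$$

where $C_0$ and $C_2$ do not depend on $d$.

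Let $\Lambda(\rho)=z+\nu\ln(1/\rho)$ with $\nu>0$. By Eq. (5), a term of size $\rho^{1/2}$ is regular. A term of size $\Lambda^{-3}$ is regular up to $O(d^4\Lambda(d)^{-2})$.

For a function $H(y)$ of size one, write $b=h_4$ and $b'=\int_0^\infty\tilde H\,y^{-5}dy$. Equation (5) then gives the following nonregular parts, with $\Lambda=\Lambda(d)$ in the right column.

| Shell integral | Nonregular part |
|---|---|
| $H(y)$ | $b\,d^4\ln(1/d)$ |
| $H(y)\ln\rho$, with $b=0$ | $-b'd^4\ln(1/d)$ |
| $H(y)/\Lambda(\rho)$, with $b=0$ | $b'd^4/\Lambda+O(d^4\Lambda^{-2})$ |
| $H(y)/\Lambda(\rho)^2$ | $-b\,d^4/(\nu\Lambda)+O(d^4\Lambda^{-2})$ |

## IV. Ladder resummation at small polarization

### A. Resummed energy density

Let $2s$ and $t$ be the total and relative momenta of a pair, in units of $k_{\rm F}$. They range over the quarter disk $\mathcal D$ given by $s^2+t^2<r^2$, where $r^2=(\eta_+^2+\eta_-^2)/2$. Brackets $\langle\cdot\rangle$ denote the average over $c\in[-1,1]$. For ${\rm Im}\,t>0$ define

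$$\mathcal L=i\pi t+\sum_\pm\left[2\eta_\pm+\left\langle(t+sc)\ln\frac{\eta_\pm-t-sc}{\eta_\pm+t+sc}\right\rangle\right].\tag{6}$$

Its boundary value on $\mathcal D$ is $R+i\pi I$, in the notation of Ref. [5]. Here $I/t$ is the fraction of directions for which both particles lie inside their Fermi spheres.

For $s>|\eta_+-\eta_-|/2$, the particle-particle bubble is

$$R_{\rm pp}=\sum_{\eta=\eta_\pm}\left[\frac{\eta+s}2+\frac t2\ln\frac{\eta+s-t}{\eta+s+t}+\frac{\eta^2-s^2-t^2}{4s}\ln\frac{(\eta+s)^2-t^2}{r^2-s^2-t^2}\right].\tag{7}$$

For smaller $s$ it equals the majority-spin bracket in Eq. (6). We keep Eq. (7) for $s>(\eta_++\eta_-)/2$ as well, since $I=0$ there.

The particle-particle sum and the full ladder sum are [5,7]

$$f_{\rm pp}=f_0+80\int_{\mathcal D}\frac{s^2t\,I}{z-R_{\rm pp}},\qquad f_{\rm lad}=f_0+\frac{80}\pi\int_{\mathcal D}s^2t\,\phi.\tag{8}$$

Here $\phi=\arg(z-R+i\pi I)\in(0,\pi)$ where $I>0$, and $\phi=0$ elsewhere. This is the branch that is continuous in $g$.

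Write $R_0$ for $R_{\rm pp}$ at $x=0$, and set $e=1-s^2-t^2$ and $Q=(1+s)^2-t^2$. Since $Q/e\ge(1+s)/(1-s)$,

$$\partial_tR_0=\ln\frac{1+s-t}{1+s+t}-\frac ts\ln\frac Qe\le-3t.\tag{9}$$

Also $R_0(s,0)=2+s-\sum_{n\ge1}2s^{2n}/(4n^2-1)\le2+s-\frac23s^2$. Hence

$$R_0\le\tfrac{19}8-\tfrac32t^2,\tag{10}$$

and $z-R_0>0$ for $g\le1.3$.

### B. The nonanalytic term

Let $0<g\le1.3$. Set $\nu=1$ for $f_{\rm pp}$, and $\nu=2$ for $f_{\rm lad}$, where we exclude the single value $g=\pi/4$. We show that

$$\boxed{f(x)=f(0)+\alpha x^2+\beta x^4+\frac{40}{243\,\nu}\,\frac{x^4}{\Lambda}+O\!\left(\frac{x^4}{\Lambda^2}+|x|^{9/2}\right)}\tag{11}$$

with $\Lambda=\pi/g+\nu\ln(1/|x|)$ and finite $\alpha,\beta$. The estimate is locally uniform in $g$.

*Contour.* Measure momenta in units of $rk_{\rm F}$. Then $\mathcal D$ is the unit quarter disk, and the Fermi momenta are $\sqrt{1-d^2}\pm d$ with $d=x/3+O(x^3)$. The rescaling replaces $z$ by $z/r$ and gives an overall factor $r^5$. Since $r$ is even and analytic in $d$, this affects only the regular and error terms.

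Both interaction energies equal $(80/\pi)\,{\rm Im}\int s^2t\,J$, with

$$J_{\rm pp}=\frac{\mathcal L-2R_{\rm pp}}{z-R_{\rm pp}},\qquad J_{\rm lad}=-\ln(1-\mathcal L/z).$$

We move the $t$ integral to the path $t=\sqrt{1-s^2}\,[\tau+i\vartheta\tau(1-\tau)]$, where $0\le\tau\le1$ and $\vartheta>0$ is small and fixed. No zero of $z-R_{\rm pp}$ is crossed, by Eq. (10). No zero of $z-\mathcal L$ is crossed either, because at $d=0$:

- $I>0$ inside $\mathcal D$;
- $R\le2<z$ on the arc;
- ${\rm Im}\,\mathcal L=\pi\,{\rm Re}\,t+O(|t|^2)$ near the edge $t=0$, $s<1$.

At $d=0$, the branch points that move with $d$ touch the path only at the corners $(s,t)=(1,0)$ and $(0,1)$.

*Away from the corners.* The integrand is holomorphic in $d$, with two exceptions.

First, for $g>\pi/4$ the function $z-R(s,0)$ has a simple zero $s_0(d)$, which is analytic in $d$. Shift $s$ by $s_0(d)-s_0(0)$ times a smooth bump equal to one near $s_0(0)$. This fixes the zero, and $z-\mathcal L$ then changes only by a holomorphic factor $1+O(d)$.

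Second, $R_{\rm pp}$ changes form at $s=|d|$. For $s>|d|$, the product $sR_{\rm pp}$ is analytic in $(s,d^2)$ and vanishes at the origin. Thus $J_{\rm pp}$ is analytic in $(s,d^2/s)$. For $s<|d|$ it is analytic in $(s,|d|)$, with the same value at the origin. Integrate both series against $s^2ds$. A monomial $s^m(d^2/s)^n$ gives an even power of $d$ from the upper limit and $|d|^{3+m+n}$ from the lower limit. Logarithms first occur at order $d^6$. The $|d|^3$ terms of the two sectors cancel, so the result is regular.

*The corner $(1,0)$.* Take $\rho=\max(1-s,{\rm Re}\,t)$ and $\sigma=\max(\rho,|d|)$. The measure is $O(\rho^2d\rho)$. Both $\mathcal L-2$ and $R_{\rm pp}-2$ are $O(\sigma|\ln\sigma|)$, and they are holomorphic for small $|d|/\rho$. Terms of second or higher order in these differences therefore have size $\rho^{1/2}$.

The term linear in $R_{\rm pp}$ is analytic in $d$, by Eq. (7). The term linear in $\mathcal L$ involves only the overlap volume of two spheres,

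$$\int tI\,dt=\frac{(k-s)^2(s^2+2sk-3d^2)}{6s}\,\Theta(k-s),\qquad k=\sqrt{1-d^2},$$

whose integral over $s$ near 1 is analytic in $d$. This corner is therefore regular.

*The Cooper corner $(0,1)$.* Take $\rho=\max(s,1-\tau)$ and $\varepsilon=(1-\tau)(1-i\vartheta)$. Up to errors $O(\sigma|\ln\sigma|)$, the bubbles are

$$\mathcal L\simeq i\pi+4-2\ln2+\sum_\pm\langle\ln(\varepsilon\pm d-sc)\rangle\equiv2\ln\rho+l,$$

$$R_{\rm pp}\simeq2-\ln2+\langle\ln(\varepsilon+|d-sc|)\rangle\equiv\ln\rho+l'.$$

The functions $l$ and $l'$ depend only on the position on the shell and on $y=d/\rho$. Because $\varepsilon$ lies on a nonreal ray, they are $O(\ln(2+|y|))$.

For small $y$, the exact bubbles in scaled variables are linear in $\ln\rho$, with coefficients smooth in $\rho$. The coefficients are holomorphic in $y$, or have the two-sector form treated above. The errors thus have size $\rho^{1/2}$.

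Dropping a term independent of $d$, we obtain

$$J=\frac{j_1}{\Lambda(\rho)}+\frac{j_2}{\Lambda(\rho)^2}+\cdots.\tag{12}$$

Here $(j_1,j_2)=(l,\,l^2/2)$ for $J_{\rm lad}$, and $(j_1,j_2)=(l-2l',\,(l-2l')l')$ for $J_{\rm pp}$. The remainder is $O(\Lambda^{-3}\ln^4(2+|y|))$ and has size $\Lambda^{-3}$.

*The amplitude.* Let $(b_i,b_i')$ be the constants of Sec. III for the shell integral of $j_i$, including the prefactor $80/\pi$. All the preceding steps also apply to the coefficients of $1/z$ and $1/z^2$ in $J$. At the Cooper corner, up to terms independent of $d$, these coefficients are $j_1$ and $\nu j_1\ln\rho+j_2$.

The first-order energy has no logarithm, so $b_1=0$. Equation (3) with $d\simeq x/3$ then gives $\nu b_1'-b_2=40/3$. The nonregular part of Eq. (12) is

$$\left(b_1'-\frac{b_2}\nu\right)\frac{d^4}{\Lambda}=\frac{40}{3\nu}\frac{d^4}{\Lambda},$$

up to $O(d^4\Lambda^{-2})$. This proves Eq. (11).

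The BKV logarithm of Eq. (3) is thus the first correction in the expansion of $1/\Lambda$ in powers of $g$. It does not survive the summation, and the order of the transition depends on the finite number $\beta$.

### C. Evaluating the quartic coefficient

For $f_{\rm pp}$, write $\eta_\pm^2=r^2(1\pm\delta)$, so that $\delta=2x/3+O(x^3)$, and define

$$r^{-5}[f_{\rm pp}(x)-f_{\rm pp}(0)]=A_2\delta^2+A_4\delta^4+o(\delta^4).$$

Then $\alpha=4A_2/9$, and $\beta=16A_4/81$ whenever $\alpha=0$.

By Eqs. (5) and (12), a neighborhood of the Cooper corner of radius $\rho_1$ contributes $O(1/\Lambda(\rho_1))$ to $A_4$. We may therefore excise it, expand in $\delta$, and let $\rho_1\to0$. There are three sources of $\delta$ dependence.

(i) The density constraint gives, through order $\delta^4$,

$$r^{-1}=1+\tfrac18\delta^2-\tfrac1{128}\delta^4,\qquad r^{-5}=1+\tfrac58\delta^2+\tfrac{15}{128}\delta^4,\qquad r^{-5}f_0=1+\tfrac{15}8\delta^2-\tfrac5{128}\delta^4.$$

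(ii) With $u=(1+s)/Q$, Eq. (7) gives

$$R_{\rm pp}=R_0+\frac{u\,\delta^2}{4s}+\frac{U\delta^4}{192s}+\cdots,\qquad U=(\partial_s^2-3\partial_s+3)u=8u^3+\frac{s(6u^2+3u)}{1+s}.$$

In the sector $s<|d|$ one must add $-(|d|-s)^2/[s(1-t^2)]$ at leading order. Its integral against $s^2ds$ is $-\delta^4/[192(1-t^2)]$.

(iii) In $\mathcal D$ at least one particle of a pair is inside its Fermi sphere. Hence $I=\sum_\pm I_{\eta_\pm}$, where $I_\eta=t(\langle n_\eta\rangle-\frac12)$ and $n_\eta$ is the occupation number. With $\mu=\eta^2$ one has $\partial_\mu I_\eta=1/(4s)$ for $|s-t|<\eta<s+t$, and zero otherwise. For $F$ even in $t$ this gives

$$\int s^2tF\,\partial_\mu^2I_\eta\,ds\,dt=-\frac1{8\eta}\int s(\eta-s)F(s,\eta-s)\,ds.$$

The $\delta^2$ term is this expression at $\eta=1$. The $\delta^4$ term follows by applying $\partial_\mu^2/12$.

On the line $t=1-s$, with $P=s\ln(1/s)+t\ln(2/t)$, we have

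$$R_0=2-t+t\ln\frac{2s}t,\qquad\partial_tR_0=-\frac Ps,\qquad\partial_t^2R_0=-\frac{1+s}{2s^2}-\frac1s\ln\frac2t.\tag{13}$$

Let $T=1/(z-R_0)$, and take $I$ at $x=0$ from now on. Collecting the terms gives

$$\tfrac{24}5A_4=-\tfrac34-S_1-S_2+S_3+S_4,\tag{14}$$

where

$$S_1=\int_0^1\frac{2t^2}{1-t^2}T(0,t)^2dt,\qquad S_2=3\int_{\mathcal D}s^2tI\,(15T-zT^2),$$

$$S_3=\int_0^1\left[3s^2T+\left(V-\frac{5t(1+s)}{2s}\right)T^2-\frac{2tP^2}sT^3\right]_{t=1-s}ds,$$

$$S_4=\int_{\mathcal D}tI\left[2sU\,T^2+24\left(u-\frac{zs}2\right)^2T^3\right],$$

and $V=3st\ln(2/t)+s(3s-1)\ln(1/s)+6zst$. All four integrals converge.

### D. Order of the transition

We now show that

$$\boxed{A_4<-0.006\qquad\text{for }0.85\le g\le0.86.}\tag{15}$$

It suffices to take $3.65\le z\le3.70$.

*The negative terms.* On the axis $s=0$, $1/T=z-2+t\ln\frac{1+t}{1-t}$. Therefore $(tT)'=T^2[z-2-2t^2/(1-t^2)]$, and $S_1=(z-2)\int T^2dt$. Hölder's inequality gives $\int T^2\ge(\int h^2)^3/(\int h^3/T)^2$. With $h=\sqrt{1-t^2}$ this yields

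$$S_1\ge\frac{2048}{243\pi^2}\frac{z-2}{(z-8/5)^2}>0.329.$$

The weight $s^2tI$ has total mass $1/72$, and the mean of $R_0$ under it is $\bar R$. By Eq. (10), $zT<5$, so $15T-zT^2$ is convex in $R_0$. Jensen's inequality gives $S_2>0.267$. Thus

$$\tfrac34+S_1+S_2>1.346.\tag{16}$$

*Reduction of $S_4$ to one variable.* The integrand of $S_4$ is nonnegative, so we may replace $T$ by an upper bound. For $s+t>1$, Eq. (9) bounds $T$ by its value on the line at the same $s$.

For $s+t<1$ and $t\ge\frac12$, $T$ is bounded by its value on the line at the same $t$. Indeed, in that region $s\le\frac12$ and $y=2s(1+s)/e\le3$. Hence $\ln(1+y)\le3y/(3+y)$, and

$$\partial_sR_0=\frac{1+s}s\left[1-\left(\frac s{1+s}+\frac1y\right)\ln(1+y)\right]\ge0.$$

For $s+t<1$ and $t<\frac12$ we will use Eq. (10).

We integrate the weights of $T^2$ and $T^3$ along the segments that end at the point $(s,t=1-s)$ of the line. In the outer region $s+t>1$, with $\ell=\ln\frac2{1+s}$, the results are

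$$w_2^>=\frac{t^2(1+s)^2}{4s}+3st\left[(1+s)\ell-\frac t2\right],$$

$$w_3^>=\frac{6(1+s)^2}s\left(\ell-\frac t2\right)+12zs(1+s)[(1+s)\ell-t]+3z^2s^3t^2.$$

In the inner region, with $\ell'=\ln(1+t)$, they are

$$w_2^<=t^2\left[\frac1{4s}+\frac1{1+t}-2+\frac{17s}4+3t\ell'\right],$$

$$w_3^<=t^2\left[\frac3s+\frac{3s}{1+t}+\frac{6\ell'}t-24z\left(s+\frac{1+t}2\ell'-\ln2\right)+2z^2s^3\right].$$

Let $N=t/s+2-z$. Differentiating along the line with Eq. (13) gives

$$\frac d{ds}(tT)=NT^2,\qquad\frac d{ds}(tT)^2=2tNT^3.\tag{17}$$

In particular $\int_0^1NT^2ds=0$. Adding twice this integral, we obtain

$$S_3+S_4\le\int_0^1(3s^2T+qT^2+pT^3)\,ds+\int_{1/2}^1(w_2^<\hat T^2+w_3^<\hat T^3)\,ds,\tag{18}$$

where $\hat T=1/(1.275+1.5t^2)$ and

$$q=V-\frac{5t(1+s)}{2s}+2N+w_2^>+\Theta(\tfrac12-s)w_2^<,\qquad p=-\frac{2tP^2}s+w_3^>+\Theta(\tfrac12-s)w_3^<.$$

*The one-variable bounds.* All weights are now elementary functions of $s$. Since $q$ decreases with $z$, we take it at $z=3.65$. Since $p$ and $w_3^<$ are convex in $z$, we take the larger of their values at $z=3.65$ and $3.70$. Rounded values are listed for checking.

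| $s$ | 0.1 | 0.2 | 0.3 | 0.4 | $0.5^-$ | $0.5^+$ | 0.6 | 0.7 | 0.8 | 0.9 | 1 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $q$ | −2.94 | −0.91 | 0.72 | 1.88 | 2.53 | 2.06 | 2.31 | 1.98 | 1.02 | −0.64 | −3.30 |
| $p$ | 20.13 | 4.88 | 0.52 | −0.78 | −0.78 | −2.14 | −1.02 | −0.25 | 0.11 | 0.10 | 0 |
| $w_2^<$ | 2.58 | 1.32 | 0.89 | 0.65 | 0.47 | 0.47 | 0.33 | 0.21 | 0.11 | 0.03 | 0 |
| $w_3^<$ | 26.74 | 10.76 | 5.26 | 2.66 | 1.37 | 1.37 | 0.74 | 0.43 | 0.24 | 0.08 | 0 |

On the line, $R_0$ is concave, increases up to $s=0.8$, and stays below $2.22$. Consequently $T\le0.4814$, $0.5546$ and $0.6722$ for $s\le0.4$, $0.5$ and $0.7$, respectively, and $T\le0.7$ throughout. For $s\ge0.87$ we have $R_0\ge2$, so $T\ge1/1.7$.

The four terms of Eq. (18) are bounded as follows.

(a) The linear term is at most
$$0.125(0.5546)+0.218(0.6722)+0.657(0.7)<0.676.$$

(b) The function $q$ is negative for $s<0.25$ and for $s>0.87$. Its positive part integrates to less than $0.38$, $0.45$ and $0.20$ over $[0,0.5]$, $[0.5,0.7]$ and $[0.7,1]$. Also $\int_{0.87}^1q\,ds<-0.19$. The quadratic term is therefore at most
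$$0.38(0.5546)^2+0.45(0.6722)^2+0.20(0.7)^2-0.19/1.7^2<0.353.$$

(c) One has $p\le3.3\,tN$ on $(0,0.4]$, $p<0$ on $[0.4,0.7]$, and $p<0.15$ on $[0.7,1]$. At the singular endpoint $s\to0$, $sp\to6\ln2-2\ln^22<3.2$. By Eq. (17), the cubic term is at most
$$1.65(0.6\times0.4814)^2+0.045(0.7)^3<0.154.$$

(d) On $[0.5,0.7]$, $\hat T<0.71$, and $w_2^<$ and $w_3^<$ integrate to less than $0.068$ and $0.16$. On $[0.7,1]$, $\hat T<0.785$, and they integrate to less than $0.024$ and $0.054$. The last term is therefore below $0.133$.

Altogether $S_3+S_4<1.316$. Equations (14) and (16) give $\frac{24}5A_4<-0.03$, which proves Eq. (15).

*Consequence.* A continuous transition at $g_0$ requires that $\alpha(g_0)=0$ and that $x=0$ still minimize $f$ there. If $g_0\in[0.85,0.86]$ and $\alpha(g_0)=0$, then Eqs. (11) and (15) give $f_{\rm pp}(x)<f_{\rm pp}(0)$ for all small $x\ne0$. No continuous transition is possible in this interval.

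According to Ref. [5], $\alpha$ is positive up to its first zero at $g_0=0.858$. By continuity in $g$, a polarized state already has lower energy at some $g<g_0$, where $x=0$ is a strict local minimum. **The transition of the particle-particle ladder theory is therefore of first order.**

This is easy to miss numerically. The positive term $x^4/\Lambda$ masks the negative $\beta x^4$, and its relative weight decreases only logarithmically as $x\to0$.

## V. Inclusion of particle-hole rings

### A. The logarithmic coefficient

We now add all particle-hole rings of third and higher order, with vertex $4\pi a/M$, where $M$ is the fermion mass. The sum $f=f_{\rm lad}+f_{\rm ring}$ contains the classes of diagrams considered in Ref. [8]. For a zero-range interaction it is exact through order $g^3$.

Let $\lambda=2g/\pi$. Write the momentum transfer as $2sk_{\rm F}$ and the imaginary frequency as $4swE_{\rm F}$. Then

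$$f_{\rm ring}=\frac{80}\pi\int_0^\infty s^3ds\int_0^\infty dw\;{\rm Re}\,[\Psi(X_\perp)+\Xi(X_+X_-)],\tag{19}$$

$$\Psi(X)=\ln(1-\lambda X)+\lambda X+\tfrac12\lambda^2X^2,\qquad\Xi(Y)=\tfrac12[\ln(1-\lambda^2Y)+\lambda^2Y].$$

The normalized Lindhard functions are $X_\perp=X(\eta_+,\eta_-)$ and $X_\pm=X(\eta_\pm,\eta_\pm)$. With $\Delta=(\eta^2-\eta'^2)/(4s)$,

$$X(\eta,\eta')=\frac{F_\eta(s+\Delta-iw)+F_{\eta'}(s-\Delta+iw)}{8s}=\int_0^1k_\tau\left\langle\frac{k_\tau c+\Delta_\tau}{k_\tau c+\Delta_\tau-iw}\right\rangle d\tau,\tag{20}$$

where

$$F_\eta(y)=2\eta y+(\eta^2-y^2)\ln\frac{y+\eta}{y-\eta},\qquad\Delta_\tau=\Delta+(2\tau-1)s,$$

$$k_\tau^2=\max\{0,\ \tau\eta^2+(1-\tau)\eta'^2-4\tau(1-\tau)s^2\}.$$

The second form in Eq. (20) follows by writing the difference quotient of two Fermi functions as an integral of a delta function. It shows that $|X_\perp|\le1$ and $0\le X_+X_-\le1$. The ring series therefore converges for $\lambda<1$.

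We rescale the Fermi momenta to $1\pm d$, again with $d=x/3+O(x^3)$.

*Transverse rings.* Put $\omega=sw$ and $\rho^2=s^2+\omega^2$. The branch points lie at $(s\pm1)(s\pm d)=i\omega$ and at their images under $(d,\omega)\to(-d,-\omega)$. Thus $X_\perp$ is holomorphic for small $|d|/\min(\rho,1)$, including near $s=1$. It decays as $1/(s^2+\omega)$, so only small $\rho$ can give a nonregular term.

There Eq. (20) reduces to the familiar low-energy form (compare Ref. [10]),

$$X_\perp=1-wG(w+id/s)+O(\rho+|d|),\qquad G(v)=\arctan(1/v).$$

The error has size $\rho^{1/2}$. By the first row of the table in Sec. III, the main term gives $\frac{10}{243}(\Phi-\lambda^2)\,x^4\ln|x|$, where

$$\Phi=-\frac1\pi\int_0^\infty\partial_v^4\ln[1-\lambda+\lambda wG(v)]\Big|_{v=w}\,dw.$$

To evaluate $\Phi$, expand in $\gamma=\lambda/(1-\lambda)$ and integrate by parts. For $n=1,2,3$ the integral $\int w^n(G^n)''''dw$ equals $0$, $2\pi$ and $3\pi^3/4$. For $n\ge4$ it equals $\frac{n!}{(n-4)!}\int w^{n-4}G^ndw$. Summing, and continuing analytically to all $0<\lambda<1$, gives

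$$\Phi=\gamma^2-\frac{\pi^2}4\gamma^3+\frac6\pi\int_0^\infty\left[\frac{\gamma G(w)}{1+\gamma wG(w)}\right]^4dw.\tag{21}$$

The leading term $\Phi\simeq\lambda^2$ is the one subtracted in $\Psi$. It reproduces Eq. (3), which checks the normalization.

*Longitudinal rings.* The only singular point is $(s,w)=(1,0)$. Let $\rho$ be the distance from it. The measure is $\rho\,d\rho$, and $Y_\pm=X_\pm-\frac12=O(\sigma|\ln\sigma|)$. Terms of third order in $Y_\pm$ thus have size $\rho^{1/2}$. With a smooth cutoff, terms containing only one spin are smooth in $d$, as one sees by rescaling $(s,w)$ with that spin's Fermi momentum.

Only $Y_+Y_-$ remains, with coefficient $-\frac12\lambda^2[(1-\lambda^2/4)^{-2}-1]$. The second-order energy has the integrand $-\frac12\lambda^2X_+X_-$, apart from an analytic ultraviolet subtraction. The longitudinal logarithm is therefore the second-order one multiplied by $(1-\lambda^2/4)^{-2}-1$.

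The ladders give no logarithm, by Eq. (11). For $0<g\le1.3$ and $g\ne\pi/4$, we conclude that $f=f(0)+\alpha x^2+\upsilon x^4\ln|x|+O(x^4)$, with

$$\boxed{\upsilon=\frac{10}{243}\left[\Phi-2\lambda^2+\frac{\lambda^2}{(1-\lambda^2/4)^2}\right].}\tag{22}$$

### B. Sign of the logarithm

Write $\Phi=\sum_{n\ge2}\Phi_n\lambda^n$. Equation (21) gives

$$\Phi_2=1,\qquad\Phi_3=2-\frac{\pi^2}4<-0.4674,\qquad\Phi_4=3-\frac{3\pi^2}4+3\pi^2\ln2-\frac{27}2\zeta(3)<-0.1067.$$

All higher coefficients are also negative. To see this, put $w=\cot\theta$ and use $X=1-\theta\cot\theta$ as the integration variable. Let $B=\theta-\sin\theta\cos\theta$ and $K(X)=\theta^4/B$. For $n\ge4$,

$$\frac{\Phi_n}{n-1}=1-\frac{\pi^2}8(n-2)+\frac{(n-2)(n-3)}\pi\int_0^1KX^{n-4}dX=\frac1\pi\int_0^1K''X^{n-2}dX.$$

The last step uses two integrations by parts, with $K(1)=\pi^3/8$ and $K'(1)=\pi$. Since $dX/d\theta=B/\sin^2\theta>0$, the sign of $K''$ is that of

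$$\frac{dK'}{d\theta}=-\frac{4\theta^2\sin\theta\cos^2\theta}{B^4}(\sin\theta-\theta\cos\theta)(2\theta^2+\theta\sin\theta\cos\theta-3\sin^2\theta).$$

The first parenthesis is positive. The second vanishes at $\theta=0$ and has derivative $\frac12(4y+y\cos y-5\sin y)$, where $y=2\theta$. This derivative is at least $y^3/6-y^5/48>0$ for $0<y\le2$, and at least $(3y-5)/2>0$ for $y\ge2$. Hence $K''\le0$ and $\Phi_n<0$.

It follows that

$$\frac{243\,\upsilon}{10\lambda^3}<-0.4674-0.1067\lambda+\frac{(1-\lambda^2/4)^{-2}-1}\lambda.$$

The right side increases with $\lambda$ and is negative at $\lambda=2.6/\pi$. Thus **$\upsilon<0$ throughout the range of Eq. (22)**. At weak coupling,

$$\upsilon=-\frac{20(\pi^2-8)}{243\pi^3}g^3+O(g^4).$$

The logarithm now stabilizes the unpolarized state, and it dominates any finite quartic term. When $\alpha$ passes through zero, the minimum in a small fixed neighborhood of $x=0$ therefore moves away continuously, with $x^2\simeq|\alpha|/[\,|\upsilon|\ln(1/|\alpha|)]$.

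### C. Persistence of ferromagnetism

All interaction terms vanish at $x=1$, so $f(1)=2^{2/3}<1.588$. We show that $f(0)$ exceeds this value at $g=1$. Put $\xi=1-R/\pi$, so that $\phi={\rm arccot}(\xi/I)$. This function is convex in $\xi$ for $\xi\ge0$.

*Inner region, $s+t<1$.* Here $I=t$, and

$$R=4-4\sum_{n\ge1}\frac{\langle(t+sc)^{2n}\rangle}{2n-1}\le4(1-t^2).$$

Termwise integration over this region gives $\int s^2t=\frac1{60}$, $\int s^2tR=\frac5{108}$ and $\int s^2t^2R=\frac1{72}$.

Minimizing over $\xi\ge0$ gives

$$\phi+2\xi\ge\psi+\sin\psi\cos\psi,\qquad\sin^2\psi=\min(2t,1),\quad0\le\psi\le\tfrac\pi2.$$

The inequality also holds for $\xi<0$. In that case the bound on $R$ implies $\xi^2+t^2<\frac14$, so $\phi-\frac\pi2\ge|\xi|/\sqrt{\xi^2+t^2}\ge2|\xi|$.

Under the weight $s^2t$, the right side has mean $3427\pi/8192$. This region therefore contributes to $f(0)$ at least

$$\frac4{3\pi}\left[\frac{3427\pi}{8192}-2+\frac{50}{9\pi}\right]>0.459.$$

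*Outer region, $s+t>1$.* Here $I=e/(2s)$ and $R=2+[h(s+t)+h(s-t)]/(2s)$, with $h(y)=(1-y^2)\ln|(1+y)/(1-y)|$. Since $h(s+t)\le0$ and $2s\ge1+s-t$,

$$R\le2+\max_{0<y<1}(1-y)\ln\frac2{1-y}<2.74.$$

Thus $\xi>0$. With $v=4I/3$ we have

$$\phi\ge2v-\tfrac12v^3-\tfrac43v\xi.$$

For $v\le1$ this follows from the tangent at $\xi^2+I^2=9/16$, together with $\arcsin v+v\sqrt{1-v^2}\ge2v-v^3/2$. For $v>1$ it follows from $\phi\ge\pi/2-\xi/I$.

The moments over this region are $\int s^2tI=\frac1{120}$, $\int s^2tI^3=\frac1{1120}$ and $\int s^2tIR=(\bar R-1)/72$. The last follows from $f_2(0)$ by subtracting the inner region. The contribution to $f(0)$ exceeds $0.291$.

*Rings.* At $x=0$, Eq. (19) equals $-\sum_{n\ge3}c_n\lambda^nM_n$, where $M_n=\frac{80}\pi\int s^3X^n\,ds\,dw$. The coefficient $c_n$ is $1/n$ for odd $n$ and $2/n$ for even $n$. Since $0\le X\le1$, the $M_n$ decrease with $n$. Also $c_n\le\frac23c_4$ for $n\ge5$. Equation (4) then gives

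$$|f_{\rm ring}(0)|\le0.0957+0.0289\left[1+\frac23\frac\lambda{1-\lambda}\right]<0.159.$$

Combining the three bounds at $g=1$,

$$f(0)>1+0.459+0.291-0.159=1.591>f(1).\tag{23}$$

The energy minimum is therefore polarized.

This differs from the conclusion of Ref. [8]. For $g>\pi/4$, $z-R$ changes sign and the branch of the phase matters. Prescriptions that subtract $\pi$ from it in part of $\mathcal D$, such as those used for the upper branch in Ref. [13], give a lower energy and are not covered by Eq. (23). We have not determined whether the choice of branch accounts for the difference.

## VI. Summary

We have obtained the leading nonanalytic dependence on polarization for three all-order resummations of the zero-range repulsive Fermi gas. In both ladder sums, Cooper screening removes the BKV logarithm and leaves $(40/243\nu)\,x^4/\ln(1/|x|)$. In the particle-particle theory the quartic coefficient is negative at the reported instability, which makes the transition first order. A negative logarithmic coefficient does arise once particle-hole rings are included, and on the continuous branch that theory is ferromagnetic at $k_{\rm F}a=1$.

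These statements concern the resummed energies, which omit other diagrams and do not describe pairing. We have not computed the size of the jump in the particle-particle theory or the sign of $\beta$ for the full ladder sum. With rings included, a jump to a distant minimum before $\alpha$ vanishes is not excluded.
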